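\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\begin{document}
\title{Logarithmic corrections to the Kerr--Newman entropy from a Bose Einstein condensate: a microcanonical approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the logarithmic correction to the black hole entropy by counting the states of a Bose Einstein condensate (BEC) of trapped gravitons. Viaggiu obtained such a correction for a static black hole from an assumed modification of the internal energy, at zero temperature and with infinitely many gravitons. We show that the area law of that scheme is lost under Bose statistics. We then recover it with finitely many identical bosons, whose frequencies come from the Regge--Wheeler and Zerilli potentials near the horizon. With the model calibrated to the Schwarzschild radius and the Hawking temperature, we prove that the gas condenses above a critical density and that
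$S_{BH}=x+\frac56\ln x+\ln(2j+1)+O(1)$, where $x=A_h/4L_P^2$ and $j$ is the spin. The bounded term is explicit, and the formula is uniform over the Kerr--Newman family outside a narrow window around extremality. The coefficient $5/6$ does not depend on the calibration or on the density.
\end{abstract}

{\it Keywords}: black holes; logarithmic corrections; Bose-Einstein condensate; gravitons.

\section{Introduction}

A black hole with horizon area $A_h$ has entropy $x=A_h/4$ \cite{Bek,Haw}, in the units $G=c=\hbar=K_B=1$ used throughout. A statistical model should account both for this term and for the correction in
\begin{equation}
S_{BH}=x-a_0\ln x+O(1).
\label{1}
\end{equation}
The number $a_0$ depends on the ensemble. It has been computed in loop quantum gravity \cite{KM}, in discrete horizon models \cite{Cal}, and at one loop in Euclidean gravity \cite{Sen}.

Dvali and Gomez proposed that a black hole is a BEC of $N\sim x$ gravitons \cite{DG}; see \cite{CGO,Dv} for the entropy of related models. In Viaggiu's version the gravitons are trapped in a spherical box, and the area law appears when their temperature tends to zero \cite{V0}. In \cite{V} he adds to the internal energy a Casimir-like term of strength $D$ and finds $a_0=2\pi D$. The value $D=1/2$ is chosen by a minimal length argument, there is no logarithm for $D=0$, and the rotating case is left open.

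Gases near the horizon have also been widely studied. We borrow from 't Hooft \cite{tH} the idea that the redshift at a Planckian distance produces an area law; surface versions appear in \cite{mem,IKLL}. Condensation on the stretched horizon was considered in \cite{Zare}, where the area law holds by construction. The massless scalar Bose gas on the horizon of \cite{SS} gives an area law but not the factor $1/4$. In \cite{Asin}, condensation of loop quantum gravity punctures gives logarithmic terms in the grand canonical ensemble. To our knowledge, the number of states of a graviton condensate at given mass and spin has not been determined.

Here we determine it, with a relative error tending to zero, in a phenomenological model that keeps the frequency shift of \cite{V} and adds the redshift. We find
\begin{equation}
S_{BH}=x+\left(\frac56-2\pi D\right)\ln x+\ln(2j+1)+O(1).
\label{2}
\end{equation}
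This contains the logarithm of \cite{V}, extends it to rotating and charged black holes, and exhibits a further logarithm that the gas generates by itself.

Section 2 explains why the scheme of \cite{V} has to be changed. Section 3 defines the model and counts its excited configurations. Section 4 proves (\ref{2}), section 5 discusses the parameters, and section 6 contains the conclusions.

\section{Preliminaries: trapped gravitons and Bose statistics}

In \cite{V} the gravitons in a box of radius $R=2M$ have frequencies
\begin{equation}
\omega_{n\ell}=\frac{\pi}{2R}(2+\ell+2n),\qquad \ell\ge2,\quad n\ge0,
\label{3}
\end{equation}
each pair $(n,\ell)$ being counted once. The lowest frequency is subtracted and a common shift $\Phi(R)/N$ is added. Thus $U=U_r+\Phi$, where $U_r$ is the excitation energy. The temperature is $T_i=\alpha/(4\pi R)$, and
\begin{equation}
U=\frac R2+\frac{\alpha D}{2R},\qquad
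\Phi=(2-\alpha)\left(\frac R4+\frac{\alpha D}{2R}\ln R\right).
\label{4}
\end{equation}
The partition function is the $N$-th power of the one-particle function, as for distinguishable particles. For $\alpha\to0$ one has $N\to\infty$, and the entropy tends to $x-2\pi D\ln x+2\pi D(1+\ln\pi)$. The following bounds limit the interpretation of this result.

\medskip
{\bf Theorem 1}: {\it Let $N$ particles with spectrum (\ref{3}) be in any state with mean excitation energy $U_r$. Their unique ground state has probability at least $1-2RU_r/\pi$. If they are bosons then, for every $N$,}
\begin{equation}
S\le 3\,\zeta(3)^{1/3}\left(RU_r/\pi\right)^{2/3}.
\label{5}
\end{equation}

\begin{proof}
The one-particle excitation energies are $\pi k/2R$, with multiplicity $\lfloor k/2\rfloor+1$. The first claim is Markov's inequality. For $k\ge1$ the multiplicity is at most $k$. An $N$-boson configuration is fixed by the occupations of the excited levels, so the Gibbs inequality gives, for all $t>0$,
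\[
S-\frac{2RU_r}{\pi}t\le-\sum_{k\ge1}k\ln(1-e^{-kt})
=\sum_{r\ge1}\frac{1}{4r\sinh^2(rt/2)}\le\frac{\zeta(3)}{t^2}.
\]
Optimizing over $t$ gives (\ref{5}).
\end{proof}

By (\ref{4}), $U_r=O(\alpha)$ at fixed $R$. In the limit taken in \cite{V} a single microstate therefore has probability tending to one, and the entropy of bosons would vanish. Raising the temperature does not help, since $U_r\le M$ gives $S=O(A_h^{2/3})$. This is the analogue for (\ref{3}) of 't Hooft's $A_h^{3/4}$ estimate \cite{tH2}. Bosons need a softer spectrum.

\section{Generating the mass spectrum from redshifted gravitons}

Axial ($-$) and polar ($+$) perturbations of the Schwarzschild metric obey $-d^2Z/dr_*^2+V^\pm_\ell Z=\omega^2Z$ \cite{RW,Ze}. With $f=1-R/r$ and $L=(\ell-1)(\ell+2)$,
\[
V_\ell^-=f\left[\frac{\ell(\ell+1)}{r^2}-\frac{3R}{r^3}\right],\qquad
V_\ell^+=f\,\frac{L^2(L+2)r^3+3L^2Rr^2+9LR^2r+9R^3}{r^3(Lr+3R)^2}.
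\]
We trap the waves in a thin layer with Neumann walls, at proper distance $\rho$ outside the horizon. As the thickness tends to zero, the lowest radial eigenvalue tends to $V^\pm_\ell$ and all the others diverge. Since $f=\rho^2/4R^2$ to leading order in $\rho/R$, we adopt the spectrum
\begin{equation}
\omega^\pm_\ell=\frac{\rho}{2R^2}\sqrt{\lambda^\pm_\ell},\qquad
\lambda^-_\ell=\ell(\ell+1)-3,\qquad
\lambda^+_\ell=\lambda^-_\ell+\frac{6}{\ell^2+\ell+1}.
\label{6}
\end{equation}
A mode $i$ is labelled by its parity, by $\ell\ge2$ and by the azimuthal number $\mu_i$, with $|\mu_i|\le\ell$. Put $e_i=\sqrt{\lambda_i}-\sqrt3$. This vanishes exactly for the five axial modes with $\ell=2$, whose total occupation we call $N_0$. We call the gravitons in the other modes the cloud.

The model has constants $\rho,\sigma,\nu>0$ and $\phi,D\ge0$. We define $\kappa>0$ by $\kappa^3=3\sqrt{3\zeta(3)}\,\sigma/\rho$, and make three assumptions.

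\begin{itemize}
\item[(a)] The gravitons are identical bosons. Their number $N$ is free, and it fixes the radius of the layer through $N=\nu\kappa^2R_N^2$, with $R_N\ge1$. The scaling $N\propto R^2$ is that of \cite{DG,V,SS}.

\item[(b)] As in \cite{V}, we subtract the lowest frequency and add $\Phi/N$. The energy at occupation numbers $n_i$ is
\begin{equation}
E=\Phi(R_N)+\frac{\rho K}{2R_N^2},\qquad K=\sum_ie_in_i,\qquad
\Phi(R)=\sigma R+\phi+\frac DR\ln R.
\label{7}
\end{equation}
The last term is optional. It is the logarithmic term of (\ref{4}), normalized so that its ratio to the Hawking temperature equals its limiting ratio to $T_i$ there.

\item[(c)] $E$ is the irreducible mass. A state of integer spin $j$ and charge $Q$ has the Christodoulou--Ruffini mass $\mathcal M$ \cite{CR,Bek2},
\begin{equation}
\mathcal M^2=\left(E+\frac{Q^2}{4E}\right)^2+\frac{j(j+1)}{4E^2}.
\label{8}
\end{equation}
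The spin is that of the gravitons, while $Q$ is an external label.
\end{itemize}

No further physical approximation is made. We begin with the cloud. Let $W(k)$ be the number of its configurations with $K\le k$. For each of them let $n$ be the number of gravitons and $J_z=\sum\mu_in_i$. Let $\xi(s)$ be the analytic continuation of $\sum_{e_i>0}e_i^{-s}$, and set
\begin{equation}
b=\frac{\zeta(2)}{\sqrt{\zeta(3)}},\qquad
\nu_c=\frac{\zeta(2)}{3\zeta(3)},\qquad
C_1=\frac{(12\zeta(3))^{1/6}}{2\sqrt\pi}\,e^{\xi'(0)-2b^2}.
\label{9}
\end{equation}
From now on $\sim$ means that the ratio tends to one.

\medskip
{\bf Lemma 1}: {\it Let $y^3=3\sqrt{3\zeta(3)}\,k$. As $k\to\infty$,
\begin{equation}
W(k)\sim C_1\,y^{-4/3}e^{(y+b)^2}.
\label{10}
\end{equation}
Give these configurations equal probability. Then $n/y^2\to\nu_c$ in probability, and $J_z/y^2$ converges in law to a centred Gaussian of variance $1/(18\zeta(3))$.}

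\begin{proof}
{\it Partition function.} With $u=\ell+\frac12$, both parities have multiplicity $2u$ and $e=u-\sqrt3-\frac{13}{8u}+O(u^{-3})$. We separate the five polar modes with $\ell=2$, whose energy we call $e_+$, and expand $e^{-s}$ for $\ell\ge3$. In terms of the Hurwitz function $\zeta_H$,
\begin{align}
\xi(s)={}&5e_+^{-s}+4\zeta_H(s-1,\tfrac72)+4\sqrt3\,s\,\zeta_H(s,\tfrac72)\nonumber\\
&+s\left(\tfrac{25}{2}+6s\right)\zeta_H(s+1,\tfrac72)+s\,G(s),
\label{11}
\end{align}
where $G$ is holomorphic for ${\rm Re}\,s>-1$ and polynomially bounded in vertical strips. In this half plane $\xi$ has only simple poles at $s=2$ and $s=1$, with residues $4$ and $4\sqrt3$. Since $\zeta_H(-1,\frac72)=-\frac{107}{24}$,
\begin{equation}
\xi(0)=5-\frac{107}{6}+\frac{25}{2}=-\frac13.
\label{12}
\end{equation}
Following Meinardus \cite{Mei}, we write the logarithm of $Z(t)=\prod_{e_i>0}(1-e^{-te_i})^{-1}$ as
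\[
\ln Z(t)=\frac1{2\pi i}\int_{{\rm Re}\,s=3}\Gamma(s)\zeta(s+1)\xi(s)\,t^{-s}ds
\]
and move the contour to ${\rm Re}\,s=-\frac12$. As $t\to0$, uniformly in every sector $|\arg t|\le\theta_0<\pi/2$, this gives
\begin{equation}
Z(t)\sim e^{\xi'(0)}t^{1/3}e^{F(t)},\qquad
F(t)=\frac{4\zeta(3)}{t^2}+\frac{4\sqrt3\,\zeta(2)}{t}.
\label{13}
\end{equation}

{\it Counting.} We use the following case of Ingham's Tauberian theorem (\cite{Ing}, Theorem 1; see also \cite{BJM}, section 4). Suppose that the Laplace transform of a positive measure on $[0,\infty)$ converges for ${\rm Re}\,t>0$ and is $\sim Bt^pe^{F(t)}$ in every such sector, with $B>0$ and $p$ real. Then the mass of $[0,k]$ is asymptotic to
\begin{equation}
\frac{B\,t^{p-1}e^{F(t)+kt}}{\sqrt{2\pi F''(t)}},\qquad\text{where } F'(t)=-k.
\label{14}
\end{equation}
Ingham's conditions hold for our $F$: it is a sum of negative powers with positive coefficients, so that ${\rm Re}\,F(t)\le F(|t|)$, and $\sqrt{F''}/|F'|\to0$.

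Put $\tau=\sqrt{12\zeta(3)}/y$ and $t=\tau(1+\delta)$. Then
\[
F(t)+kt=y^2\left(1+\delta^2+O(\delta^3)\right)+2by\left(1-\delta+O(\delta^2)\right).
\]
The minimum is at $\delta\sim b/y$ and equals $(y+b)^2-2b^2+o(1)$. With $F''\sim24\zeta(3)\tau^{-4}$ and $p=\frac13$, formula (\ref{14}) becomes (\ref{10}).

{\it Moments.} With weights $e^{-tK}/Z(t)$, the $q$-th cumulant of $\sum c_in_i$ is
\[
\sum_{e_i>0}c_i^q\sum_{r\ge1}r^{q-1}e^{-rte_i}.
\]
Its Mellin transform is $\Gamma(s)\zeta(s+1-q)\sum c_i^qe_i^{-s}$. The expansion used in (\ref{11}) shows that the rightmost pole of $\sum\mu_i^2e_i^{-s}$ is at $s=4$, with residue $4/3$. Hence, in every sector,
\[
\langle n\rangle_t\sim4\zeta(2)t^{-2},\qquad
\langle J_z\rangle_t=0,\qquad
\langle J_z^2\rangle_t\sim8\zeta(3)t^{-4}.
\]
The sum over $r$ is $O\big((|t|e_i)^{-q}e^{-e_i{\rm Re}\,t/2}\big)$, and $|\mu_i|=O(e_i)$. So the second cumulant of $n$ is $O(|t|^{-2}\ln|t|^{-1})$, and for $q\ge3$ the $q$-th cumulant of $J_z$ is $O(|t|^{-q-2})=o(|t|^{-2q})$. It follows that
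\[
\langle n^2\rangle_t\sim\left(4\zeta(2)t^{-2}\right)^2,\qquad
\langle J_z^{2q}\rangle_t\sim(2q-1)!!\left(8\zeta(3)t^{-4}\right)^q.
\]
Now apply (\ref{14}) to the counting measure weighted by $n$, $n^2$ or $J_z^{2q}$. Only $B$ and $p$ change. The uniform averages over $K\le k$ thus have the same asymptotic form, with $t^{-2}\sim y^2/(12\zeta(3))$. Odd moments of $J_z$ vanish by symmetry. Chebyshev's inequality and the method of moments complete the proof.
\end{proof}

\section{The corrected entropy of static and rotating black holes}

We now include the five lowest modes, sum over $N$ and fix the spin. Assume $\nu_0=\nu-\nu_c>0$ and define
\begin{equation}
\Psi(\eta)=\frac1{3\pi}\int_0^\infty\frac{\sin^4(\nu_0v/2)}{v^2}\,
\frac{\sin\eta v}{\eta v}\,e^{-v^2/(36\zeta(3))}dv .
\label{15}
\end{equation}
This function is continuous and strictly positive on $[0,\infty)$. To see it, let $g$ be the Gaussian density of Lemma 1, and let $P$ be the density of a sum of four independent uniform variables on $[-\nu_0/2,\nu_0/2]$. The function $P$ is even, and nonincreasing on $[0,\infty)$. Fourier inversion gives
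\[
\frac{48}{\nu_0^4}\Psi(\eta)=-\frac{(P*g)'(\eta)}{\eta}
=\int_0^\infty|P'(w)|\,\frac{g(\eta-w)-g(\eta+w)}{\eta}\,dw .
\]
For $w>0$ the last fraction is positive, and so is its limit at $\eta=0$.

\medskip
{\bf Theorem 2}: {\it Let $\nu>\nu_c$, and let $\mathcal N(m,j)$ be the number of spin $j$ multiplets with $E\le m$. Put
\[
R_0=\frac{2(m-\phi)}{3\sigma},\quad x=(\kappa R_0+b)^2,\quad
d=\frac{2\kappa^2D}{3\sigma},\quad C=\sqrt{2\pi}\,\nu\kappa^{2d}C_1 .
\]
As $m\to\infty$, uniformly for bounded $j/x$,
\begin{equation}
\mathcal N(m,j)\sim C\,(2j+1)\,\Psi(j/x)\,x^{5/6-d}\,e^{x}.
\label{16}
\end{equation}
In the uniform mixture of these states, $R_N/R_0\to1$ and $N_0/N\to1-\nu_c/\nu$ in probability. In particular the gas is condensed.}

\begin{proof}
{\it The sum over $N$.} Write $R_N=R_0(1+\epsilon)$. By (\ref{7}), $E\le m$ means $K\le k_N=2R_N^2(m-\Phi(R_N))/\rho$. The corresponding value of $y$ satisfies
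\begin{equation}
y_N^3=(\kappa R_0)^3\left[1-\epsilon^2(3+2\epsilon)
-\frac{2D(1+\epsilon)\ln R_N}{\sigma R_0^2}\right].
\label{17}
\end{equation}
The bracket is at most $1-\epsilon^2$, so only values $N=O(x)$ occur. Each cloud configuration can be completed in at most $\binom{N+4}{4}=O(x^4)$ ways. By (\ref{10}) and the monotonicity of $W$, the states with $|\epsilon|>x^{-2/5}$ number $O(e^{x-c_0x^{1/5}})$ for some $c_0>0$. They are negligible in (\ref{16}).

Let $I$ be the set of $N$ with $|\epsilon|\le x^{-2/5}$. Uniformly on $I$ we have $N\sim\nu x$, $y_N^2\sim x$ and
\[
(y_N+b)^2=x-2x\epsilon^2-d\ln(x/\kappa^2)+o(1).
\]
Consecutive values of $\epsilon$ differ by $(1+o(1))/(2\nu x)$, so $\sum_Ie^{-2x\epsilon^2}\sim\nu\sqrt{2\pi x}$. Therefore
\begin{equation}
\sum_{N\in I}W(k_N)\sim C\,x^{-1/6-d}e^x .
\label{18}
\end{equation}

{\it The spin.} The rotation character of $q$ bosons in one $\ell=2$ multiplet is the Gaussian binomial coefficient
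\[
h_q(\theta)=\prod_{r=1}^4\frac{\sin((q+r)\theta/2)}{\sin(r\theta/2)} .
\]
Set $h_q=0$ for $q<0$, and let $\chi_j(\theta)=\sin((j+\frac12)\theta)/\sin(\theta/2)$. Let $\mathcal N_N$ be the contribution of $N$ gravitons to $\mathcal N(m,j)$. Orthogonality of characters gives the exact identity
\begin{equation}
\frac{\mathcal N_N}{(2j+1)W(k_N)}=\frac1\pi\int_{-\pi}^{\pi}
\sin^2\frac\theta2\;\frac{\chi_j(\theta)}{2j+1}\;
\mathbb E\left[e^{i\theta J_z}h_{N-n}(\theta)\right]d\theta ,
\label{19}
\end{equation}
where $\mathbb E$ is the uniform average over cloud configurations with $K\le k_N$. We claim that (\ref{19}) equals $x\Psi(j/x)+o(x)$, uniformly for $N\in I$ and bounded $j/x$. It suffices to prove this along sequences with $j/x\to\eta$.

On $|\theta|\le1$ put $\theta=v/x$. By Lemma 1, for fixed $v\neq0$, the bounded variable $x^{-4}h_{N-n}(v/x)$ tends in probability to $\frac23v^{-4}\sin^4(\nu_0v/2)$. Moreover
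\[
\mathbb E\,e^{ivJ_z/x}\to e^{-v^2/(36\zeta(3))},\qquad
\frac{\chi_j(v/x)}{2j+1}\to\frac{\sin\eta v}{\eta v}.
\]
In this range $|h_{N-n}|=O(\min(x^4,\theta^{-4}))$ and $|\chi_j|\le2j+1$. After division by $x$, the integrand in $v$ is thus $O(\min(v^2,v^{-2}))$. By dominated convergence this range contributes $x\Psi(\eta)+o(x)$.

On $1\le|\theta|\le\pi$ the denominator of $h_q$ has simple zeros at $|\theta|=\pi/2$ and $2\pi/3$, and a double zero at $\pi$. Among $q+1,\dots,q+4$ there are a multiple of $4$, a multiple of $3$ and two even numbers, so the numerator vanishes there as well. For $q=O(x)$ this gives $h_q=O(x)$ away from $|\theta|=\pi$, and $h_q=O(\min(x^2,(\pi-|\theta|)^{-2}))$ near it. Hence $\int_1^\pi|h_q|\,d\theta=O(x)$.

The cloud states with fixed $n$ and $K\le k_N$ form a representation of the rotation group. Each of its multiplets has exactly one state with $J_z=0$, and has character bounded by $1/\sin\frac12$ in the present range. Summing over $n$, this range contributes $O(x\,{\rm Prob}(J_z=0))$. That is $o(x)$, since the limiting law of $J_z/x$ has no atom. The claim is proved, and with (\ref{18}) and $\Psi>0$ it gives (\ref{16}).

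{\it Condensation.} Fix $\delta>0$ and insert in (\ref{19}) the indicator of $|n/x-\nu_c|>\delta$, an event whose probability tends to zero. The same bounds make the integral $o(x)$. So all but a vanishing fraction of the multiplets have $N\in I$ and $|n/x-\nu_c|\le\delta$. Since $N_0=N-n$, the last statement follows.
\end{proof}

The leading entropy is quadratic in the mass for all values of the constants. We calibrate three of them with the Schwarzschild radius, $R_0\sim2m$, and the Hawking temperature, $dx/dm=8\pi m$. The first condition gives $\sigma=1/3$. The second then reads $8\kappa^2(m-\phi)+4\kappa b=8\pi m$, so that $\kappa^2=\pi$ and
\begin{equation}
\sigma=\frac13,\qquad \rho=\sqrt{\frac{3\zeta(3)}{\pi^3}},\qquad
\phi=\frac{b}{2\sqrt\pi}.
\label{20}
\end{equation}
Here $\rho$ sets the factor $1/4$, and $\phi$ removes a term proportional to $\sqrt{A_h}$. With these values $x=4\pi m^2$ and $d=2\pi D$. The inverse temperature of the cloud in the static case is $2R_0^2\tau/\rho\sim4\pi R_0$, which corresponds to $\alpha=1$.

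We define $S_{BH}(M,j,Q)$ as the logarithm of the number of spin $j$ multiplets with $\mathcal M\le M$. The outer and inner horizons of the Kerr--Newman black hole with $J^2=j(j+1)$ have areas $4x_\pm$, where
\[
x_\pm=2\pi\left[M^2-\frac{Q^2}{2}\pm\sqrt{M^4-M^2Q^2-j(j+1)}\right].
\]

{\bf Theorem 3}: {\it Assume (\ref{20}) and $\nu>\nu_c$. As $x=x_+=A_h/4\to\infty$, uniformly over all $(M,j,Q)$ with $x_+-x_-\ge1$,}
\begin{align}
S_{BH}={}&x+\left(\frac56-2\pi D\right)\ln x+\ln(2j+1)\nonumber\\
&+\ln\left[C\,\Psi(j/x)\left(1-e^{x_--x}\right)\right]+o(1).
\label{21}
\end{align}

\begin{proof}
Solving (\ref{8}) for $E^2$ shows that $\mathcal M\le M$ is equivalent to $x_-\le4\pi E^2\le x$. Also $x_+x_-=\pi^2(Q^4+4j(j+1))$, so $j\le x/2\pi$ and Theorem 2 counts the multiplets with $4\pi E^2\le x$. We must remove the fraction of them with $4\pi E^2<x_-$.

If $x_-\ge x-\sqrt x$, then (\ref{16}) applies at $x_-$ too. It also holds with a strict inequality on $E$, because its right side is continuous in $m$. The fraction is then $e^{x_--x}(1+o(1))$. If $x_-<x-\sqrt x$, the fraction is $O(e^{-\sqrt x})$ by monotonicity. In both cases it equals $e^{x_--x}+o(1)$. Since $1-e^{x_--x}\ge1-e^{-1}$, taking logarithms gives (\ref{21}).
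\end{proof}

The condition $x_+-x_-\ge1$ excludes only black holes whose Hawking temperature is $O(M^{-3})$.

\section{The role of the parameters $\nu$ and $D$}

The parameter $\nu$ is the number of gravitons per unit of entropy. It sets the condensate fraction and enters the bounded term of (\ref{21}). For $\nu>\nu_c$ it has no effect on the logarithm. By Theorem 2, the number $5/6$ is also independent of $\sigma$, $\rho$ and $\phi$. The proof displays it as
\begin{equation}
\frac56=-\frac23+\frac12+4-3 .
\label{22}
\end{equation}
The four terms come from the cloud, the fluctuations of $N$, the $\binom{N_0+4}{4}$ internal states of the condensate, and the projection on a given spin. The term $4$ requires a macroscopic $N_0$, so the condensate enters the coefficient directly.

The coefficient is also insensitive to the constant in the potentials. Replace $-3$ in (\ref{6}) by any $w>-6$, and $\sqrt3$ by $\sqrt{6+w}$. The number $25/2$ in (\ref{11}) becomes $2(6+w)-2(w-\frac14)$, which is again $25/2$. Hence $\xi(0)=-1/3$ and only $b$ and $C_1$ change. The coefficient does rely on the lowest level being a single $\ell=2$ multiplet.

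We turn to $D$. Unlike in \cite{V}, we may set $D=0$ and keep a logarithm. Then $a_0=-5/6$ for $j=0$, and $a_0=-11/6$ for a Kerr black hole with fixed $0<J/M^2<1$.

For pure gravity, Sen \cite{Sen} finds corrections $\frac{77}{90}\ln x$ for singlets and $\frac{167}{90}\ln x$ for Kerr black holes at fixed $J_z$, counting states per unit mass. Passing to our cumulative count multiplies the number of states by the temperature, which is of order $x^{-1/2}$. Passing from fixed $J_z$ to fixed $j$ changes it by a bounded factor when $J/M^2$ is fixed and nonzero. In our convention his values are therefore $a_0=-16/45$ and $a_0=-61/45$.

At $D=0$ the model has the same signs and the same difference between the two cases, but not the same values. The single choice $2\pi D=43/90$ reproduces both. That choice is a fit, and the agreement of the difference is a consistency check that comes from the factor $2j+1$.

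\section{Conclusions and final remarks}

We have obtained the corrected area law as a count of the states of finitely many identical gravitons at the Hawking temperature, and we have proved that they condense. The logarithm is generated by the count itself, and the correction of \cite{V} adds to it as the term $-2\pi D\ln x$. Formula (\ref{21}) also covers the rotating case raised in \cite{V}, and it interpolates uniformly between zero spin and spins of the order of the area.

The theorems are statements about the model (a)--(c), which remains phenomenological. The factor $1/4$ rests on the Hawking temperature, which is also an input in \cite{V}. Rotation and charge enter the energy through (\ref{8}) and not through the perturbation equations of the Kerr--Newman metric. We have not derived the function $\Phi$ from graviton interactions. Such a derivation would fix $D$ and decide whether the condensate reproduces the one-loop coefficient.

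\end{document}
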